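# Generalized Kähler geometry and the complete current algebras of classical N=(2,2) σ-models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all local chiral currents of the classical N=(2,2) σ-model on a generalized Kähler target, with one family of targets excepted. The answer depends on the holonomy group $K$ of the connection with torsion and on a $K$-module $\mathcal N$ which records the curvature modulo covariant derivatives. The current algebra is the $K$-invariant part of a product of a free superfield algebra with N=2, Odake and N=4 algebras. Every current is given by an explicit, globally defined formula. WZW and Kazama–Suzuki models belong to the case $\mathcal N=0$. For the excepted targets, those of Hermitian symmetric type, we obtain upper and lower bounds.

## Introduction.

The chiral currents of a σ-model largely decide whether it can serve as a solvable string background. The model has N=(2,2) supersymmetry when its target carries the bi-Hermitian geometry of [1], or equivalently a generalized Kähler (GK) structure [2]. It is therefore natural to ask how this geometry determines the currents beyond the N=2 Virasoro superalgebra.

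For a compact group target, Parkhomenko [3] expressed the Kac–Moody supercurrents through the GK data, computed their brackets, and proved that they are globally defined. He asked which GK targets carry W-superalgebra currents, and suggested the Kazama–Suzuki models [4]. He later described the GK geometry of these models [5].

Several constructions of currents are known. Parallel forms give currents, with or without torsion [6, 7], and on Calabi–Yau targets they generate the Odake algebra [8]. Symmetric spaces have further higher-spin currents [9]. Coset models have currents built from parafermions or from covariant derivatives [10, 11], and Lacroix extended this to a class of conformal $\mathcal E$-models [12]. These works construct currents on special targets. To our knowledge, the full set of currents of a general GK σ-model, with any spin and any number of derivatives, has not been determined.

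We determine it here, except when the curvature has a factor of Hermitian symmetric type in the sense of subsection 1.3. No symmetry, compactness, analyticity or field equation is assumed for the target. Some consequences are the following.

- The Kac–Moody currents of [3] generate all currents of the WZW model.
- The currents of a Kazama–Suzuki target $G/L$ are exactly the $L$-invariant polynomials in covariant derivatives of the coset superfield.
- The currents of [6] generate all currents on compact Calabi–Yau and hyperkähler targets of full holonomy.
- A GK target of complex dimension $n$ has a certain additional current of spin $n+1$ if and only if its Ricci form is a covariant derivative. Every steady gradient Kähler–Ricci soliton has this current.

Our approach is to study the lowest-degree part of a current. We show that it is annihilated by a module of weak curvature tensors, and such tensors were classified by Leistner and Galaev [13, 14]. We then pass from polynomial vector fields to invariants of arc groups. That idea is borrowed from the computation by Song and Linshaw of global sections of the chiral de Rham complex on compact Ricci-flat Kähler manifolds [15]. We also use their invariant theory [16].

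In section 1 we define the module $\mathcal N$ and state the theorem. In section 2 we construct global currents and bound the space of all currents from above. In section 3 we show that the construction meets the bound. Section 4 treats WZW, Kazama–Suzuki and Kähler targets. Section 5 contains concluding remarks.

## 1. Chiral currents and the curvature module of a GK target.

**1.1.** Let $M$ be a connected GK manifold of real dimension $2n$, with Riemannian metric $g=\langle\,,\rangle$ and closed 3-form $H$. Its complex structures $J_L,J_R$ are parallel for the connections
$$\nabla^\pm_xy=\nabla^{LC}_xy\pm\tfrac12H_xy,\qquad \langle H_xy,z\rangle=H(x,y,z).$$
We treat the left-moving sector and write $\nabla=\nabla^+$, $J=J_L$. For the right-moving sector, replace $(H,J_L)$ by $(-H,J_R)$.

Put $D_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial_\pm$. The equation of motion of the superfield $X$ has two equivalent forms,
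$$\nabla_{D_-}D_+X=0,\qquad \nabla^-_{D_+}D_-X=0. \tag{1}$$
A *current* is a polynomial $F$ in the derivatives of $X$, with smooth complex coefficients depending on $X$, which is globally defined on $M$ and satisfies $D_-F=0$ on shell. The currents form a superalgebra $\mathcal W$ with derivation $D_+$. It is graded by spin, $D_+$ having spin $\frac12$.

Equation (1) eliminates the mixed derivatives and leaves $X$, $D_+^pX$, $D_-^pX$ independent. A current contains no $D_-^pX$ with $p\ge1$. Indeed, for the largest such $p$, the coefficient of $D_-^{p+1}X$ in $D_-F$ is $\partial F/\partial(D_-^pX)$.

So $F$ is a function of the jets of a super-curve $X(Z)$, where $Z=(\sigma,\theta)=(\sigma^+,\theta^+)$. Write $D=D_+$ and $\partial=D^2$. Let $\delta=\epsilon D_-$ with an odd constant $\epsilon$, and put $v=\delta X$. Then (1) reads
$$\nabla_\delta DX=0,\qquad \nabla^-_Dv=0. \tag{2}$$
Thus $F\in\mathcal W$ if and only if $\delta F=0$ under (2), for every curve and every initial value $v(0)$.

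**1.2.** Let $V$ be the tangent space at a base point. Let $K\subset U(V)$ be the full holonomy group of $\nabla$, with Lie algebra $\mathfrak k$. Each finite-dimensional orthogonal $K$-module $E$ defines a bundle with connection $\nabla$, whose parallel sections correspond to $E^K$. We call an $E$-valued 1-form *exact* if it equals $\nabla B$ for a global section $B$.

We regard the curvature of $\nabla$ as the 1-form $v\mapsto R_v=R(v,\cdot)$ with values in $V^*\otimes\mathfrak k$.

**Definition.** The *curvature module* $\mathcal N\subset V^*\otimes\mathfrak k$ is the intersection of the kernels of all $K$-equivariant linear maps $\varphi:V^*\otimes\mathfrak k\to E$ for which $\varphi(R)$ is exact.

**Lemma 1.**

(a) *There is a global section $C$ of $V^*\otimes\mathfrak k$ such that*
$$N_v:=R_v-\nabla_vC\in\mathcal N\quad\text{for all }v. \tag{3}$$

(b) *For an equivariant map $\varphi$, the form $\varphi(R)$ is exact if and only if $\varphi(\mathcal N)=0$.*

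(c) *Every $A\in\mathcal N$ satisfies*
$$\langle A(x)y,z\rangle+\langle A(y)z,x\rangle+\langle A(z)x,y\rangle=0. \tag{4}$$

*Proof.* Finitely many maps suffice to cut out $\mathcal N$. Their direct sum $\Phi$ has kernel $\mathcal N$ and satisfies $\Phi(R)=\nabla B$. By complete reducibility there is an equivariant map $\pi$ such that $\pi\Phi$ is the orthogonal projection onto $\mathcal N^\perp$. Then $C=\pi B$ satisfies (3).

If $\varphi(\mathcal N)=0$, then $\varphi(R)=\nabla\varphi(C)$. The converse is the definition. This proves (b).

For (c), we have
$$\langle R(v,x)y,z\rangle=\langle R^{LC}(v,x)y,z\rangle+\tfrac12(\nabla^{LC}_vH)(x,y,z)-\tfrac12(\nabla^{LC}_xH)(v,y,z)+\tfrac14\langle[H_v,H_x]y,z\rangle .$$
Sum cyclically over $x,y,z$. The first term drops out. The next two give $\nabla_v^{LC}H$, because $dH=0$. The last gives $-\frac12\sum_{\rm cyc}\langle H_xy,H_vz\rangle$. The total is $(\nabla_vH)(x,y,z)$, which is exact, so (b) applies. ∎

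We fix such a $C$ from now on. The tensor $R-\nabla C$ is a mixed component of the curvature of a generalized connection [17].

**1.3.** Let $\mathfrak h\subset\mathfrak k$ be the span of all $A(x)$ with $A\in\mathcal N$, $x\in V$. It is a $K$-invariant ideal. Decompose $V$ orthogonally as
$$V=V_0\oplus V_1\oplus\dots\oplus V_s,$$
where $\mathfrak h$ annihilates $V_0$ and acts irreducibly and non-trivially on the other summands.

Take $x\in V_0$ in (4). This gives $A(x)=0$. Next take $x\in V_i$ and $y,z\perp V_i$. This shows that $A(x)$ acts only on $V_i$. Hence $\mathfrak h=\bigoplus_i\mathfrak h_i$ with $\mathfrak h_i\subset\mathfrak{so}(V_i)$. Since $J$ commutes with $\mathfrak h_i$, it preserves $V_i=\mathfrak h_iV$.

Let $\mathcal P(\mathfrak h_i)$ be the space of all maps $V_i\to\mathfrak h_i$ satisfying (4). We use the following classification ([13]; [14, Table 1]).

> An irreducible subalgebra of $\mathfrak u(m)$ spanned by the values of tensors satisfying (4) is $\mathfrak u(m)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m/2)$, or the isotropy algebra of an irreducible Hermitian symmetric space other than $\mathbb{CP}^m$ and its dual. In the last case $\mathcal P=\{R_0(x,\cdot)\}$, where $R_0$ is the curvature of that space. For $m\ge2$ one has $\mathcal P(\mathfrak u(m))=\mathcal P(\mathfrak{su}(m))\oplus\{R_{\mathbb{CP}^m}(x,\cdot)\}$. In all other cases $\mathcal P$ is a non-trivial irreducible module.

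In particular $\mathcal P(\mathfrak h_i)$ has no $\mathfrak h_i$-invariant vectors. So $\mathcal N=\bigoplus_i\mathcal N_i$ with $\mathcal N_i\subset\mathcal P(\mathfrak h_i)$. With $\dim V_i=2m$, each factor has one of four types:

| type | $\mathfrak h_i$ | $\mathcal N_i$ |
|---|---|---|
| U | $\mathfrak u(m)$, $m\ge1$ | $\mathcal P(\mathfrak h_i)$ |
| SU | $\mathfrak{su}(m)$, $m\ge3$ | $\mathcal P(\mathfrak h_i)$ |
| Sp | $\mathfrak{sp}(m/2)$, $m\geq2$ even | $\mathcal P(\mathfrak h_i)$ |
| HS | Hermitian symmetric isotropy algebra, $m\ge2$ | $\{R_0(x,\cdot)\}$ |

**1.4.** Let $\psi(Z)$ be an odd $V$-valued superfield and put $u_p=D^p\psi(0)$. Let $\mathcal S(V)$ be the algebra of complex polynomials in $u_0,u_1,\dots$, with $Du_p=u_{p+1}$. The variable $u_p$ has spin $(p+1)/2$.

For a factor of type U, SU or Sp, let $\mathcal A_i\subset\mathcal S(V_i)$ be the differential subalgebra with the following generators. In every type take
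$$\mathsf T=\langle u_0,u_1\rangle,\qquad \mathsf J=\langle u_0,Ju_0\rangle .$$
In types SU and Sp add $\Omega=\Omega(u_0,\dots,u_0)$ and its conjugate $\bar\Omega$. Here $\Omega$ is the invariant holomorphic volume form or the invariant holomorphic symplectic form, respectively. The algebras $\mathcal A_i$ are the classical N=2, Odake and N=4 algebras in free-field form.

Let $\mathcal D=\nabla_D-C(DX)$. For $F\in\mathcal S(V)^K$ define
$$\widehat F=F\big(DX,\ \mathcal DDX,\ \mathcal D^2DX,\ \dots\big). \tag{5}$$
The arguments are evaluated in any frame of the holonomy bundle. By $K$-invariance, $\widehat F$ is globally defined and $D\widehat F=\widehat{DF}$.

**Theorem.** *Let $M$ be a connected GK manifold with no factor of type HS. Then $F\mapsto\widehat F$ is an isomorphism of graded differential superalgebras*
$$\big(\mathcal S(V_0)\otimes\mathcal A_1\otimes\dots\otimes\mathcal A_s\big)^K\ \xrightarrow{\ \sim\ }\ \mathcal W. \tag{6}$$

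The group $K$ may be larger than the group generated by $\mathfrak h$. So holonomy alone does not determine $\mathcal W$, as subsections 4.3 and 4.4 illustrate.

## 2. Global currents and their leading symbols.

This section uses neither $J$ nor the classification. It holds for every target, including those of type HS.

**2.1.** Consider variations of a free superfield of the form
$$\delta\psi=\lambda\psi,\qquad D\lambda=A(\psi). \tag{7}$$
Here $\lambda(Z)$ and $A(Z)$ are even superfields with values in $\mathfrak h$ and $\mathcal N$. Given $\psi$, $A$ and $\lambda(0)$, the second equation determines $\lambda$.

Let $\mathcal I_{\rm loc}\subset\mathcal S(V)$ consist of the polynomials annihilated by all variations (7). Let $\mathcal I\supset\mathcal I_{\rm loc}$ consist of those annihilated whenever $A$ is constant. Both are $K$-stable subalgebras, graded by spin and by polynomial degree. Both are closed under $D$, because $\delta$ commutes with $D$ and (7) is invariant under supertranslations.

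We write $\delta_A$ for the variation with constant $A$ and $\lambda(0)=0$. It raises the polynomial degree by one.

**2.2. Proposition 1.** *If $F\in\mathcal I_{\rm loc}^K$, then $\widehat F$ is a current.*

*Proof.* By (2) and (3),
$$[\nabla_\delta,\mathcal D]=R(v,DX)-(\nabla_vC)(DX)-C(\nabla_\delta DX)=N_v(DX). \tag{8}$$
Choose a $\mathcal D$-parallel frame along $X(Z)$. Since $C$ takes values in $\mathfrak k$, the frame can be taken in the holonomy bundle. Under the variation, transport its value at $Z=0$ by $\nabla$.

In this frame $\mathcal D=D$, and $\nabla_\delta=\delta-\lambda$ for some $\lambda(Z)$ with $\lambda(0)=0$. Let $\psi$ denote the components of $DX$, so that $u_p=\mathcal D^pDX(0)$. Equations (2) and (8) become
$$\delta\psi=\lambda\psi,\qquad D\lambda=A(\psi),\qquad A(Z)=N_{v(Z)}\in\mathcal N. \tag{9}$$
This is a variation (7), so $\delta\widehat F=0$. ∎

**2.3.** The change of variables from $D^{p+1}X$ to $u_p=\mathcal D^pDX$ is polynomial and triangular. Every nonzero current can therefore be written uniquely as
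$$F=F_k+F_{k+1}+\dots,\qquad F_k\neq0,$$
where $F_r$ is a section of the bundle of degree $r$ polynomials in the $u_p$. We call $F_k$ the *leading symbol* of $F$.

**Proposition 2.** *The leading symbol of a current is parallel and belongs to $\mathcal I^K$.*

*Proof.* We may assume that $F$ has definite spin. In the frame of the previous proof, $\delta F$ has two parts. One is $\sum_r\nabla_{v(0)}F_r$, and the other comes from the variation (9) of the $u_p$.

By $\nabla_D^-v=0$, each $D^qA(0)$ with $q\ge1$ is a polynomial in the $u_p$ without constant term. So (9) equals $\delta_{A(0)}$ plus terms which raise the degree by at least two. The components of $\delta F=0$ in degrees $k$ and $k+1$ are thus
$$\nabla_vF_k=0,\qquad \nabla_vF_{k+1}+\delta_{N_v}F_k=0. \tag{10}$$
The first equation identifies $F_k$ with an element of $\mathcal S(V)^K$.

Define $\varphi(A)=\delta_AF_k$ for $A\in\mathcal N$, and set $\varphi=0$ on $\mathcal N^\perp$. This map is $K$-equivariant. By (3) and (10),
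$$\varphi(R)=\nabla\big(\varphi(C)-F_{k+1}\big).$$
Lemma 1(b) gives $\varphi(\mathcal N)=0$. Together with $K$-invariance, this says that $F_k\in\mathcal I^K$. ∎

**Corollary 1.** *In every spin $w$,*
$$\dim(\mathcal I_{\rm loc}^K)_w\le\dim\mathcal W_w\le\dim(\mathcal I^K)_w. \tag{11}$$
*If $\mathcal I_{\rm loc}=\mathcal I$, then (5) is an isomorphism from $\mathcal I^K$ onto $\mathcal W$.*

*Proof.* The map (5) is injective, since the $u_p$ are independent coordinates. This gives the lower bound. Filtering $\mathcal W_w$ by the degree of the leading symbol gives the upper bound. If the two algebras coincide, the bounds are equal. ∎

## 3. The invariants of the curvature module.

**3.1.** The pairs $(\mathfrak h_i,\mathcal N_i)$ act on different tensor factors of $\mathcal S(V)$, and they act trivially on $\mathcal S(V_0)$. Hence
$$\mathcal I=\mathcal S(V_0)\otimes\bigotimes_i\mathcal I(V_i),$$
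and the same holds for $\mathcal I_{\rm loc}$. By Corollary 1, the Theorem follows from the next statement.

**Proposition 3.** *For a factor of type U, SU or Sp, $\ \mathcal I(V_i)=\mathcal I_{\rm loc}(V_i)=\mathcal A_i$.*

*Proof.* We drop the index $i$. Under (7),
$$\delta u_0=\lambda(0)u_0,\qquad \delta u_1=\lambda(0)u_1+A(0)(u_0)u_0.$$
The generators of $\mathcal A$ are $\mathfrak h$-invariant, so only the last term matters. It affects only $\mathsf T$, which changes by $\langle u_0,A(0)(u_0)u_0\rangle$. Since $u_0$ is odd, this vanishes by (4). Thus $\mathcal A\subset\mathcal I_{\rm loc}\subset\mathcal I$. We prove $\mathcal I\subset\mathcal A$ in subsections 3.2–3.5.

**3.2.** Write $\psi=\chi(\sigma)+\theta j(\sigma)$, so that $u_{2p}=\chi^{(p)}(0)$ and $u_{2p+1}=j^{(p)}(0)$. For constant $A$, the solution of (7) is $\lambda=l+\theta A(\chi)$ with $l'=A(j)$. In components,
$$\delta\chi=l\chi,\qquad\delta j=lj+A(\chi)\chi. \tag{12}$$

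Let $F\in\mathcal I$ be nonzero and of definite spin. Let $f$ be its part of lowest degree $d$ in $\chi,\chi',\dots$.

Consider $\mathfrak h_{\mathbb C}$-valued power series $l(\sigma)$ whose coefficients are polynomials in the jets of $j$. Call $l$ *admissible* if the derivation
$$\delta_l\chi=l\chi,\qquad\delta_lj=lj$$
annihilates $f$. The last term of (12) raises the degree in $\chi$ by two. Therefore the constants in $\mathfrak h_{\mathbb C}$ are admissible, and so are the series $\int_0^\sigma A(j)$ with $A\in\mathcal N_{\mathbb C}$.

Admissible series can be added and multiplied by polynomials in the jets of $j$. Commuting two derivations shows that they are also closed under
$$l_1*l_2=\delta_{l_1}l_2-\delta_{l_2}l_1-[l_1,l_2]. \tag{13}$$

We will use the following observation.

(∗) Fix $E\in\mathfrak h_{\mathbb C}$. Suppose that for each $k\ge k_0$ some series $(c_k\sigma^k+O(\sigma^{k+1}))E$ is admissible, with $c_k$ a nonzero polynomial. Then $\sigma^kE$ is admissible for all $k\ge k_0$.

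Indeed, $\sigma^kE$ is admissible for large $k$, because $f$ involves finitely many jets. One then descends in $k$, using that $c_k$ is not a zero divisor.

We claim that **every element of $\mathfrak h_{\mathbb C}[[\sigma]]$ is admissible.**

**3.3.** Suppose first that $m\ge2$. Let $V_{\mathbb C}=V^+\oplus V^-$ be the eigenspace decomposition for $J$. Then $\mathfrak h_{\mathbb C}\subset\mathfrak{gl}(V^+)$, and $V^-$ is dual to $V^+$.

Take a map $A:V^+\to\mathfrak h_{\mathbb C}$ with $A(x)y=A(y)x$, and extend it by zero on $V^-$. It satisfies (4), so it lies in $\mathcal P(\mathfrak h)_{\mathbb C}=\mathcal N_{\mathbb C}$.

Put $z(\sigma)=\int_0^\sigma j^+$. Let $Y$ be a polynomial vector field on $V^+$ which vanishes at $0$ and whose Jacobian $dY$ takes values in $\mathfrak h_{\mathbb C}$. Set $l_Y=dY(z(\sigma))$. Then
$$\delta_{l_Y}z=\int_0^\sigma dY(z)z'=Y(z),$$
and (13) gives $l_{Y_1}*l_{Y_2}=l_{[Y_1,Y_2]}$. For the quadratic field $Y=\frac12A(z)z$ we have $l_Y=\int_0^\sigma A(j)$, which is admissible. So $l_Y$ is admissible for all $Y$ in the Lie algebra generated by such quadratic fields.

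Choose linear coordinates $z_1,\dots,z_m$. In type Sp, take Darboux coordinates in which $(z_1,z_2)$ is a conjugate pair. The fields $z_1^2\partial_2$ and $z_1^2\partial_1-2z_1z_2\partial_2$ are Hamiltonian in $(z_1,z_2)$, so they are allowed in all three types. Moreover
$$[z_1^2\partial_1-2z_1z_2\partial_2,\ z_1^k\partial_2]=(k+2)\,z_1^{k+1}\partial_2 .$$
Hence $z_1(\sigma)^kE_{21}$ is admissible for all $k\ge0$, where $E_{ab}$ are the matrix units.

Since $z_1=j_1^+(0)\sigma+O(\sigma^2)$, observation (∗) shows that $\sigma^kE_{21}$ is admissible. The algebra $\mathfrak s=[\mathfrak h_{\mathbb C},\mathfrak h_{\mathbb C}]$ is simple, so brackets with constants give all of $\mathfrak s[[\sigma]]$. This proves the claim in types SU and Sp.

In type U the field $z_1^2\partial_1$ is also allowed, so $z_1E_{11}$ is admissible. Its trace-free part is admissible by the above. Therefore $z_1\mathbf 1$ is admissible, and so is
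$$(\sigma^kE_{12})*(z_1\mathbf 1)=\Big(\int_0^\sigma t^kj^+_2(t)\,dt\Big)\mathbf 1 .$$
By (∗), all $\sigma^{k+1}\mathbf 1$ are admissible. This proves the claim in type U with $m\ge2$.

**3.4.** Let $m=1$. The argument here is a version of the fact that the sinh-Gordon equation has no characteristic integrals [18].

The series $1$, $\int j^+$ and $\int j^-$ are admissible. On the dense set where $j^\pm(0)\ne0$, write
$$j^\pm=re^{\pm\phi},\qquad\chi^\pm=e^{\pm\phi}\eta^\pm .$$
Then $\delta_l$ fixes $r$ and $\eta^\pm$, and $\delta_l\phi=l$. So $f$ is annihilated by $\delta\phi=1$ and by $\delta\phi=\int_0^\sigma r\sinh\phi$. In particular, $f$ is a polynomial in $\phi',\phi'',\dots$ and in the jets of $r,\eta^\pm$.

Suppose that $f$ depends on $\phi$. Let $f_0$ be its nonzero homogeneous part of lowest positive degree in $\phi$. Then $f_0$ is annihilated by $\delta\phi=1$ and by the linear variation $\delta\phi=\int_0^\sigma r\phi$. Repeated commutators of these two variations give
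$$\delta\phi=\frac1{k!}\Big(\int_0^\sigma r\Big)^k,\qquad k\ge0.$$
As in (∗), it follows that every $\delta\phi=\sigma^k$ annihilates $f_0$. So $f_0$ does not depend on $\phi$, which is a contradiction. The claim is proved in all cases.

**3.5.** Let $G$ be $GL_m(\mathbb C)$, $SL_m(\mathbb C)$ or $Sp_m(\mathbb C)$, according to the type. By the claim, $f$ is invariant under the connected group $G(\mathbb C[[\sigma]])$. We apply the first fundamental theorem for arc spaces [16].

> For these groups, the $G(\mathbb C[[\sigma]])$-invariant polynomials in the jets of any number of even vectors and covectors are generated by the $\sigma$-derivatives of the classical generators. These are the contractions, together with the determinants for $SL_m$ and the symplectic products for $Sp_m$.

To allow for the odd field $\chi$, polarize $f$. This gives an invariant multilinear function of independent even series, antisymmetric in $d$ of them. Apply the theorem to it and substitute $\chi$ and $j$ back. It follows that $f$ is a polynomial in the $\sigma$-derivatives of
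$$\langle\chi,J\chi\rangle,\qquad\langle\chi,j\rangle,\qquad\langle j,J\chi\rangle,\qquad\langle j,j\rangle,$$
and, in types SU and Sp, of
$$\Omega(\chi,\dots,\chi),\qquad\Omega(j,\chi,\dots,\chi)$$
and their conjugates. Terms of $\Omega$ with two arguments equal to $j$ vanish.

Up to nonzero constants, these expressions are the parts of lowest degree in $\chi$ of
$$\mathsf J,\quad\mathsf T,\quad D\mathsf J,\quad D\mathsf T,\quad\Omega,\quad D\Omega,\quad\bar\Omega,\quad D\bar\Omega.$$
So there is $P\in\mathcal A$, of the same spin as $F$, which equals $f$ plus terms of higher degree in $\chi$. Then $F-P\in\mathcal I$ either vanishes or has a larger value of $d$. Since $d$ is at most twice the spin, iteration gives $F\in\mathcal A$.

This proves Proposition 3 and the Theorem. ∎

## 4. WZW, Kazama–Suzuki and Kähler targets.

**4.1.** On a compact connected group, $\nabla$ is the connection for which the left-invariant frames, or the right-invariant ones, are parallel. Hence $K=1$, $\mathcal N=0$ and $C=0$.

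The fields $\widehat u_0$ are the components of the Kac–Moody supercurrent. We recover the statement of [3] that they are globally defined. The Theorem adds that $\mathcal W=\mathcal S(V)$: these currents and their derivatives generate all currents freely.

**4.2.** Let $G$ be a compact connected group with a bi-invariant metric, and let $L$ be a closed connected subgroup. Write $\mathfrak g=\mathfrak l\oplus\mathfrak m$ orthogonally, and assume that $\mathfrak m$ generates $\mathfrak g$.

Let $G^\circ\subset G$ be a nonempty connected open set, invariant under conjugation by $L$. Assume that on $G^\circ$ this action is free modulo its kernel, and that $1-\mathrm{pr}_{\mathfrak l}\mathrm{Ad}_g$ is invertible on $\mathfrak l$. Eliminating the gauge fields from the gauged supersymmetric WZW model [19] gives a σ-model on $M=G^\circ/L$. Under the Kazama–Suzuki conditions [4] this target is GK [5].

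**Corollary 2.** *For this target $\mathcal N=0$ and $K=\mathrm{Ad}_{\mathfrak m}L$. The currents are exactly the $L$-invariant polynomials in $\mathbb D_+^p(g^{-1}\mathbb D_+g)$, $p\ge0$, where $\mathbb D_\pm$ are the gauge covariant derivatives. In particular,*
$$\sum_w\dim\mathcal W_w\,q^w=\int_L\ \prod_{p\ge1}\frac{\det_{\mathfrak m}(1+q^{p-1/2}h)}{\det_{\mathfrak m}(1-q^ph)}\,dh .$$

*Proof.* The equations of the gauged model are
$$g^{-1}\mathbb D_+g\in\mathfrak m,\qquad(\mathbb D_-g)g^{-1}\in\mathfrak m,\qquad\mathbb D_-(g^{-1}\mathbb D_+g)=0,\qquad\{\mathbb D_+,\mathbb D_-\}=0.$$
The first two say that the gauge fields are pulled back from principal connections $\alpha_+$ and $\alpha_-$ on $G^\circ\to M$. Their horizontal spaces are $g\mathfrak m$ and $\mathfrak mg$.

The field $g^{-1}\mathbb D_+g$ represents $D_+X$ under the resulting identification $TM=G^\circ\times_L\mathfrak m$. The third equation is then (1), so $\alpha_-$ induces $\nabla$.

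The distribution $\mathfrak mg$ is bracket generating. By the Chow–Rashevskii theorem, any two points of $G^\circ$ are joined by an $\alpha_-$-horizontal path. Hence $K=\mathrm{Ad}_{\mathfrak m}L$.

Put $C=\alpha_--\alpha_+$, so that $\mathcal D=\mathbb D_+$. The fourth equation says that $[\nabla_\delta,\mathcal D]=0$. By the first equality in (8), $R=\nabla C$, and so $\mathcal N=0$. The Theorem gives $\mathcal W\cong\mathcal S(\mathfrak m)^L$. The displayed series is the Molien–Weyl formula for this algebra. ∎

Currents of this form are familiar from [10–12]. The new statement is that the target has no others.

**4.3.** Two particular currents can be detected on every GK target, including those of type HS. Let $\Omega_V=\Omega_V(u_0,\dots,u_0)$ be given by a holomorphic volume form on the whole of $V$. The polynomial $\Omega_V\,\partial\bar\Omega_V$ is $U(n)$-invariant and has spin $n+1$.

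**Proposition 4.**

(a) *A spin 2 current with leading symbol $\langle u_0,u_2\rangle$ exists if and only if $\mathcal N=0$. In that case $\langle DX,\mathcal D^2DX\rangle$ is such a current.*

(b) *A current with leading symbol $\Omega_V\,\partial\bar\Omega_V$ exists if and only if the Ricci form $\rho$ of $\nabla$ satisfies $\rho(v,x)=(\nabla_v\xi)(x)$ for some global 1-form $\xi$.*

*Proof.* By (12),
$$\delta_A\langle u_0,u_2\rangle=\langle u_0,A(u_1)u_0\rangle,\qquad\delta_A(\Omega_V\partial\bar\Omega_V)=-\mathrm{tr}_{V^+}A(u_1)\ \Omega_V\bar\Omega_V .$$
The first expression vanishes only for $A=0$. So (a) follows from Propositions 1 and 2.

For (b), Proposition 2 shows that the condition $\mathfrak h\subset\mathfrak{su}(n)$ is necessary. It is also sufficient. Under this condition $\Omega_V$ and $\bar\Omega_V$ belong to the differential algebra $\mathcal I_{\rm loc}$, so Proposition 1 applies. Finally, $\rho$ is a nonzero multiple of $\mathrm{tr}_{V^+}R$. By Lemma 1(b), $\mathfrak h\subset\mathfrak{su}(n)$ if and only if $\rho$ is exact. ∎

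The symbol in (b) does not lie in the N=2 algebra generated by $\langle u_0,u_1\rangle$ and $\langle u_0,Ju_0\rangle$, because that algebra is annihilated by all of $\mathcal P(\mathfrak u(n))$.

On a steady gradient Kähler–Ricci soliton we have $\mathrm{Ric}=\nabla d\gamma$ for a function $\gamma$. Then $\rho(v,x)=-\mathrm{Ric}(v,Jx)$ is exact, with $\xi=-d\gamma\circ J$. Every such soliton therefore carries a W-current of spin $n+1$, even when its holonomy is all of $U(n)$.

**4.4.** Let $M$ be Kähler, with $H=0$ and $n\ge2$.

**Corollary 3.**

(a) *If $M$ is compact with holonomy $SU(n)$ or $Sp(n/2)$, then $\mathcal W$ is exactly the Odake or the N=4 algebra, respectively.*

(b) *Suppose that $M$ has holonomy $U(n)$, and that both the trace part and the trace-free part of its Atiyah class are nonzero. Then $\mathcal W$ is exactly the N=2 algebra.*

*Proof.* (a) The metric is Ricci-flat, so $\nabla^*R=0$. If $R=\nabla C$, integration by parts gives $\int|R|^2=0$, which is impossible. Hence $\mathcal N\neq0$, and $\mathcal N$ is the whole irreducible module $\mathcal P(\mathfrak k)$. The Theorem applies.

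(b) The Atiyah class is represented by $R$, viewed as a $(0,1)$-form with values in $S^2(V^+)^*\otimes V^+$. If its trace part or its trace-free part were $\nabla$-exact, that part would be $\bar\partial$-exact. By Lemma 1(b), $\mathcal N$ therefore contains both summands of $\mathcal P(\mathfrak u(n))$. So $V$ is a single factor of type U. ∎

The basic examples of type HS are the non-flat irreducible Hermitian symmetric spaces of complex dimension at least two. For them the upper bound in (11) is attained.

To see this, note that $\mathcal N$ lies in the irreducible module $\{R_v\}\cong V$. If $\mathcal N=0$, projecting $C$ to this module gives a vector field $y$ with $\nabla y=\mathrm{id}$. Then $R(\cdot,\cdot)y=0$, so $y=0$, a contradiction. Hence $\mathcal N=\{R_v\}$ and we may take $C=0$. Both $R$ and $v$ are parallel along the curve, so $A(Z)$ in (9) is constant. The proof of Proposition 1 then applies to all of $\mathcal I^K$, and $\mathcal W\cong\mathcal I^K$.

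## 5. Conclusion.

We have extended the geometric description of global chiral currents from group manifolds to GK targets without a factor of type HS, and proved that the description is complete. Formula (5) produces every current from the metric, the torsion, the complex structure and the tensor $C$. This answers, for these targets, the question of [3] about the existence of W-superalgebra currents.

The following problems are not solved here.

1) For a general target with a factor of type HS we have the bounds (11) and Proposition 4, but not the full algebra. Is the upper bound always attained, as it is for symmetric spaces?

2) The map (6) is an isomorphism of differential superalgebras. We have not computed the Poisson brackets in these coordinates. They are known for group manifolds [3] and for the currents of parallel forms [6, 7]. A general formula in terms of $H$ and $C$ would be useful.

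3) All our statements are classical. Which of the currents (6) survive in the twisted chiral de Rham complex? The current of Proposition 4(b) on a steady soliton is a natural first case.

## References

[1] S. J. Gates, C. M. Hull, M. Roček, Nucl. Phys. B248 (1984) 157.

[2] M. Gualtieri, *Generalized Kähler geometry*, Commun. Math. Phys. 331 (2014) 297.

[3] S. E. Parkhomenko, *Generalized Kähler Geometry and current algebras in classical N=2 superconformal WZW model*, arXiv:1801.05184.

[4] Y. Kazama, H. Suzuki, Nucl. Phys. B321 (1989) 232.

[5] S. E. Parkhomenko, *Generalized Kähler Geometry in Kazama-Suzuki coset models*, arXiv:1908.08975.

[6] P. S. Howe, G. Papadopoulos, *Holonomy groups and W-symmetries*, hep-th/9202036.

[7] X. de la Ossa, M. Galdeano, E. Marchetto, *SW-algebras and strings with torsion*, arXiv:2412.13904.

[8] S. Odake, Mod. Phys. Lett. A4 (1989) 557.

[9] J. M. Evans, C. A. S. Young, *Higher-spin conserved currents in supersymmetric sigma models on symmetric spaces*, hep-th/0501090.

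[10] K. Bardakci, M. Crescimanno, E. Rabinovici, *Parafermions from coset models*, Nucl. Phys. B344 (1990) 344.

[11] J. de Boer, L. Fehér, A. Honecker, *A class of W-algebras with infinitely generated classical limit*, Nucl. Phys. B420 (1994) 409.

[12] S. Lacroix, *On a class of conformal $\mathcal E$-models and their chiral Poisson algebras*, arXiv:2304.04790.

[13] T. Leistner, *On the classification of Lorentzian holonomy groups*, J. Differential Geom. 76 (2007) 423; see also math/0305139, section 4.

[14] A. S. Galaev, *One component of the curvature tensor of a Lorentzian manifold*, arXiv:1001.4441.

[15] B. Song, *The global sections of chiral de Rham complexes on compact Ricci-flat Kähler manifolds*, Commun. Math. Phys. 382 (2021); A. R. Linshaw, B. Song, part II, ibid. 399 (2023).

[16] A. R. Linshaw, B. Song, *Standard monomials and invariant theory for arc spaces*, I–III, arXiv:2108.06864, 2108.08989, 2108.08991.

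[17] W. Siegel, Phys. Rev. D48 (1993) 2826; M. Garcia-Fernandez, J. Streets, *Generalized Ricci Flow*, arXiv:2008.07004.

[18] A. V. Zhiber, A. B. Shabat, Sov. Phys. Dokl. 24 (1979) 607.

[19] A. A. Tseytlin, *Conformal sigma models corresponding to gauged Wess-Zumino-Witten theories*, hep-th/9302083; J. M. Figueroa-O'Farrill, S. Stanciu, *N=1 and N=2 cosets from gauged supersymmetric WZW models*, hep-th/9511229.
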